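\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\der}{\partial}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\vf}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\GK}{\operatorname{GK}}
\newcommand{\gk}{\operatorname{gk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
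\newcommand{\tint}{{\textstyle\int}}

\begin{document}

\title{A Lie analogue of the Conjecture of Dixmier for the algebras of polynomial integro-differential operators, their factor algebras and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mI_n$ be the algebra of polynomial integro-differential operators in $n$ variables over a field $K$ of characteristic zero. Bavula proved that all algebra endomorphisms of $\mI_1$ are automorphisms and conjectured the same for $\mI_n$. We show that it suffices to preserve commutators: {\em every endomorphism of the Lie algebra $\mI_n$ that fixes $1$ is an automorphism of the associative algebra $\mI_n$}. The remaining Lie endomorphisms are also found. More generally, let $\ga$ be an ideal of $\mI_n$ and $C$ be a domain of finite Gelfand-Kirillov dimension without proper idempotent ideals. The same assertion holds for $(\mI_n/\ga)\ot C$ iff $\ga$ contains no height one prime and all endomorphisms of $C$ are automorphisms. An example shows that the condition on idempotent ideals cannot be removed.
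\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, $\ot=\ot_K$, $n\geq 1$, $\N=\{0,1,\ldots\}$, and $\GK$ is the Gelfand-Kirillov dimension. The {\em Weyl algebra} $A_n=K\langle x_i,\der_i\rangle$ and the {\em algebra of polynomial integro-differential operators} $\mI_n=K\langle x_i,\der_i,\int_i\rangle=\mI_1^{\ot n}$ act on $K[x_1,\ldots,x_n]$; we put $H_i:=\der_ix_i$. The algebra $\mI_1$ has a single proper ideal $F$. The height one primes of $\mI_n$ are the ideals $\gp_i=\mI_{i-1}\ot F\ot\mI_{n-i}$, and $B_n:=\mI_n/(\gp_1+\cdots+\gp_n)$.

Algebra homomorphisms preserve $1$. A {\em multiplicative map} is a linear map that preserves products but not necessarily $1$. A {\em Lie homomorphism} is a linear map that preserves $[a,b]=ab-ba$.

\medskip\noindent
{\bf The Conjecture of Dixmier and its analogue for $\mI_n$}. Call an algebra {\em Dixmier} if all its algebra endomorphisms are automorphisms. In 1968, Dixmier \cite{Dix} asked whether $A_1$ has this property. Bavula \cite{Bav-Dix} proved that $\mI_1$ has it, noted that the factor algebra $B_1$ does not, and conjectured that $\mI_n$ is Dixmier for all $n$. The conjecture is restated in \cite{Bav-hol}.

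Our aim is a theorem that goes past this conjecture in three ways. The maps are only assumed to preserve commutators, all factor algebras of $\mI_n$ are treated, and noncommutative coefficients are allowed. A domain $C$ (a $K$-algebra) is called {\em admissible} if $\GK(C)<\infty$ and its only ideals $J$ with $J^2=J$ are $0$ and $C$. Simple domains of finite Gelfand-Kirillov dimension (such as $K$, $A_m$, $B_m$) and finitely generated commutative domains are admissible.

\begin{theorem}\label{main}
Let $\ga\neq\mI_n$ be an ideal of $\mI_n$, $C$ be an admissible domain and $R=(\mI_n/\ga)\ot C$. The following statements are equivalent.
\begin{enumerate}
\item Every Lie endomorphism $\vf$ of $R$ with $\vf(1)=1$ is an automorphism of the associative algebra $R$.
\item The algebra $R$ is Dixmier.
\item The ideal $\ga$ contains none of $\gp_1,\ldots,\gp_n$, and the algebra $C$ is Dixmier.
\end{enumerate}
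In particular, statement 1 holds for $R=\mI_n$, and $\mI_n\ot A_m$ is Dixmier iff $A_m$ is.
\end{theorem}

Some condition on $\vf(1)$ is needed, since $r\mapsto\int_1r\der_1$ is a Lie endomorphism of $\mI_n$ which is not onto. The next theorem describes what happens without it. The symmetric group $S_n$ permutes the tensor factors of $\mI_n$, the torus $\mT^n$ rescales $\int_i$ and $\der_i$, and $*$ is the involution that interchanges $\int_i$ and $\der_i$ and fixes $H_i$.

\begin{theorem}\label{allLie}
Let $\ga$ contain none of $\gp_1,\ldots,\gp_n$ and $R=\mI_n/\ga$. The nonzero Lie endomorphisms of $R$ are precisely the maps
$$r\mapsto v\,\alpha(r)\,w\qquad\text{and}\qquad r\mapsto -v\,\alpha(r^*)\,w,$$
where $v,w\in R$, $wv=1$, $\alpha\in S_n\ltimes\mT^n$ and $\alpha(\ga)=\ga$. Each such map $\vf$ is injective, and it is bijective iff $\vf(1)=\pm1$.
\end{theorem}

Both theorems are deduced from an associative result and a Lie result. Let $\tau$ be an algebra endomorphism of $C$ and $u=(u_1,\ldots,u_n)$ be commuting units of $C$. The pair $(u,\tau)$ is called {\em polynomial} if, for each $a\in C$, there is a polynomial $a(H)\in C[H]:=C[H_1,\ldots,H_n]$ such that $a(\alpha)=u^\alpha\tau(a)u^{-\alpha}$ for all $\alpha\in\Z^n$. Such a pair gives an algebra endomorphism of $(\mI_n/\ga)\ot C$ (Lemma \ref{model}),
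\begin{equation}\label{sut}
\s_{u,\tau}:\quad \tint_i\mapsto u_i\tint_i,\quad \der_i\mapsto u_i^{-1}\der_i,\quad H_i\mapsto H_i,\quad a\mapsto a(H)\quad (a\in C).
\end{equation}

\begin{theorem}\label{mult}
Let $\ga$ contain none of $\gp_1,\ldots,\gp_n$, $C$ be an admissible domain and $R=(\mI_n/\ga)\ot C$. The nonzero multiplicative maps $R\ra R$ are precisely the maps $r\mapsto v\,\s_{u,\tau}(s(r))\,w$, where $v,w\in R$, $wv=1$, the pair $(u,\tau)$ is polynomial, $s\in S_n$ and $s(\ga)=\ga$.
\end{theorem}

A Lie homomorphism is {\em standard} if it equals $\vf_+-\vf_-$, where $\vf_+$ is multiplicative, $\vf_-$ is anti-multiplicative, and the idempotents $\vf_+(1)$ and $\vf_-(1)$ are orthogonal. For a nonzero algebra $C$, let $\gk(C):=\inf\GK(C/J)$, the infimum being over all ideals $J\neq C$.

\begin{theorem}\label{gap}
Let $C$ be any nonzero algebra, and let $R$ be an algebra that contains $A_n\ot C$ (with the same $1$) and satisfies $[\der_1,R]=R$. If $S$ is an algebra with $\GK(S)<\max\{4n,\,3n+\gk(C)\}$, then every Lie homomorphism $R\ra S$ is standard.
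\end{theorem}

The bound $4n$ is exact. Indeed, the Lie homomorphism $\mI_n\ra\mI_{2n}$, $r\mapsto r\ot1+1\ot r$, sends $1$ to $2$, whereas a standard one satisfies $\vf(1)^3=\vf(1)$. Therefore {\em all Lie homomorphisms $\mI_n\ra\mI_m$ are standard iff $m<2n$}.

Theorem \ref{main} fails for arbitrary domains of finite Gelfand-Kirillov dimension.

\begin{theorem}\label{example}
There is a Dixmier domain $C$ with $\GK(C)\leq4$ such that $\mI_n\ot C$ is not Dixmier for any $n\geq2$.
\end{theorem}

{\it Structure of the Proof of Theorem \ref{main}}. Steps 1--6 concern a nonzero multiplicative map $\s:R\ra R$ and prove Theorem \ref{mult}. Steps 7--9 concern a Lie homomorphism $\vf$ and the element $\theta:=\vf(1)\vf(\der_1^2)-\vf(\der_1)^2$.

\smallskip
{\em Step 1}. $\s$ induces an algebra endomorphism $\bs$ of $B_n\ot C$.

{\em Step 2}. Up to a permutation, $\bs(\int_i)=u_i\int_i$ and $\bs(H_i)=H_i-m_i$, where $u_i\in C^*$ and $m_i\in\Z$.

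{\em Step 3}. Up to conjugation, $\bs$ is induced by an endomorphism $\s_0=\s_{u,\tau}$.

{\em Step 4}. There are $v,w\in R$ with $wv=1$ such that $\s(r)v=v\s_0(r)$ for $r\in\{H_i,\int_i\}\cup C$.

{\em Step 5}. $vw=\s(1)$.

{\em Step 6}. $\s(r)=v\s_0(r)w$ for all $r$.

{\em Step 7}. If $\theta$ is nilpotent then $\vf$ is standard.

{\em Step 8}. If $\theta$ is not nilpotent then $\vf(R)$ generates an algebra of large growth.

{\em Step 9}. Every Lie endomorphism of $R$ is standard. $\Box$

\medskip\noindent
{\bf Ideas behind the proof}. The use of Fredholm indices and of the eigenvalues of $\s(H)$ in Step 2 comes from \cite{Bav-Dix}. The expected shape of the answer comes from Bavula's description $S_n\ltimes\mT^n\ltimes{\rm Inn}(\mI_n)$ of the automorphism group \cite{Bav-aut}. The element $v$ of Step 4 imitates the wave operators of scattering theory; here the limit is reached after finitely many steps, so $v$ lies in $R$. Step 7 uses the exponential form of the Weyl relations. Step 8 is in the spirit of Joseph's lower bounds for realizations of Lie algebras in Weyl algebras \cite{Jos}.

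\medskip\noindent
{\bf Related work}. The question of when a Lie homomorphism of rings is standard goes back to Herstein \cite{Her}. The classical answers (see \cite{Mar,BBCM}) assume that the map is onto, which is what we have to prove. Lie analogues of the Conjecture of Dixmier for vector fields are studied in \cite{BB,BI}, and its analogue for tensor products of Poisson algebras in \cite{HNT}. Alp\"oge's counterexample to the Jacobian Conjecture (see \cite{vdE}) shows that the complex Weyl algebra $A_m$ is not Dixmier for $m\geq3$. None of these results is used below.

\medskip
Section \ref{S2} recalls facts about $\mI_n$ and contains four lemmas. Theorems \ref{mult} and \ref{gap} are proved in Sections \ref{S3} and \ref{S4}, Theorems \ref{main} and \ref{allLie} in Section \ref{S5}, and Theorem \ref{example} in Section \ref{S6}.

\section{The algebra $\mI_n$ and its factor algebras}\label{S2}

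The facts about $\mI_n$ recalled here are from \cite{Bav-alg}. The algebra $\mI_1$ has generators $\der,\int,H$ and defining relations
\begin{equation}\label{rel}
\der\tint=1,\quad [H,\tint]=\tint,\quad [H,\der]=-\der,\quad He_{00}=e_{00}H=e_{00},\quad\text{where }e_{00}:=1-\tint\der .
\end{equation}
On the basis $x^{[t]}=x^t/t!$ of $K[x]$ we have $\int x^{[t]}=x^{[t+1]}$ and $Hx^{[t]}=(t+1)x^{[t]}$. The elements $e_{st}=\int^se_{00}\der^t$ are matrix units, and they form a basis of $F$. With $e_{-1,t}=e_{s,-1}=0$,
\begin{equation}\label{est}
\der e_{st}=e_{s-1,t},\quad e_{st}\tint=e_{s,t-1},\quad He_{st}=(s+1)e_{st},\quad e_{st}H=(t+1)e_{st},\quad \tint^k\der^k=1-\sum_{t<k}e_{tt}.
\end{equation}
We write $e_{st}(i)$ for the copy of $e_{st}$ in the $i$'th factor of $\mI_n$, and $e_1,\ldots,e_n$ for the standard basis of $\Z^n$. Let $z_i$ be the image of $\int_i$ in $B_n$. Then $B_n=\bigoplus_{\alpha\in\Z^n}z^\alpha K[H]$ is a central simple skew Laurent polynomial algebra with $H_iz_i=z_i(H_i+1)$, and $\GK(\mI_n)=\GK(B_n)=2n$. If $C$ is a domain then $B_n\ot C$ is a $\Z^n$-graded domain, and so its units are the elements $uz^\alpha$ with $u\in C^*$. Since $A_n$ and $B_n$ are central simple, the ideals of $A_n\ot C$ and $B_n\ot C$ have the form $A_n\ot J$ and $B_n\ot J$.

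We use the following properties of $\GK$ (see \cite{KL}). It does not increase on passing to subalgebras, factor algebras or matrix algebras. For all algebras $X$ and $Y$,
$$\GK(X\ot Y)\leq\GK(X)+\GK(Y),\quad \GK(Y[t])=\GK(Y)+1,\quad \GK(A_n\ot Y)=2n+\GK(Y).$$
A domain of finite Gelfand-Kirillov dimension is an Ore domain.

\medskip\noindent
{\bf The maps $\rho_I$}. For $I\subseteq\{1,\ldots,n\}$, let $\mI_I$, $F_I$, $B_I$ be the tensor products of the copies of $\mI_1$, $F$, $B_1$ indexed by $I$, and let $I^c$ be the complement of $I$. Every ideal of $\mI_n$ is a sum of ideals $F_I\ot\mI_{I^c}$, and the latter is generated by $\prod_{i\in I}e_{00}(i)$. In particular, all ideals are stable under $*$ and $\mT^n$.

Fix an ideal $\ga\neq\mI_n$ and put $R:=(\mI_n/\ga)\ot C$. The simple algebra $A_n$ embeds in $\mI_n/\ga$, so $A_n\ot C\subseteq R$. The family $\Delta:=\{I\,|\,\prod_{i\in I}e_{00}(i)\notin\ga\}$ is closed under taking subsets, and $\{i\}\in\Delta$ iff $\gp_i\not\subseteq\ga$. For $I\in\Delta$ there is the natural epimorphism
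$$\rho_I:R\ra\mI_I\ot\Lambda_I,\qquad \Lambda_I:=B_{I^c}\ot C.$$
We write $\overline r:=\rho_\emptyset(r)\in B_n\ot C$ and $\gm:=\ker(\rho_\emptyset)$.

Choose a vector space complement $L$ to $F$ in $\mI_1$. Then $R=\bigoplus_{I\in\Delta}F_I\ot L^{\ot I^c}\ot C$. The map $\rho_I$ is injective on the sum of the summands indexed by the subsets of $I$, and it kills the other summands. Hence:
\begin{equation}\label{minI}
\text{if $0\neq r\in R$, there is $I\in\Delta$ such that } 0\neq\rho_I(r)\in F_I\ot\Lambda_I .
\end{equation}
(Take $I$ minimal with $\rho_I(r)\neq 0$.) If $r\in\gm$ then $I\neq\emptyset$.

When $C$ is a domain with $\GK(C)<\infty$, the domain $\Lambda_I$ has a quotient division ring $D_I$. The algebra $\mI_I\ot\Lambda_I$ acts faithfully on the right $D_I$-vector space $M_I:=K[x_i\,|\,i\in I]\ot D_I$, and the elements of $F_I\ot\Lambda_I$ have finite rank.

\begin{lemma}\label{basic}
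$[\der_1,R]=R$. For each $k\in\N$, the element $H_i+k$ is neither a left nor a right zero divisor in $R$.
\end{lemma}

{\it Proof}. For the first claim it suffices to show that $[\der,\mI_1]=\mI_1$. In $B_1$ we have $[z^{-1},z^jf(H)]=z^{j-1}(f(H)-f(H-1))$, so $[\der,\mI_1]+F=\mI_1$. The equalities $[\der,\int^{s+1}]=e_{s0}$ and $[\der,e_{st}]=e_{s-1,t}-e_{s,t+1}$ give $F\subseteq[\der,\mI_1]$, by induction on $t$.

Left and right multiplication by $H+k$ are injective on $B_1$ and, by (\ref{est}), on $F$. So they are injective on $\mI_1$. Thus multiplication by $H_i+k$ is injective on each $\mI_I\ot\Lambda_I$, and on $R$ by (\ref{minI}). $\Box$

\begin{lemma}\label{model}
For a polynomial pair $(u,\tau)$, the rule (\ref{sut}) defines an algebra endomorphism of $R$. It is an automorphism if $\tau$ is.
\end{lemma}

{\it Proof}. The images of $\int_i,\der_i,H_i$ satisfy the relations of $\mI_n$, and the elements $e_{00}(i)$ are fixed. The map $a\mapsto a(H)$ is an algebra homomorphism. Since $a(H+e_i)u_i=u_ia(H)$, the element $a(H)$ commutes with $u_i\int_i$, $u_i^{-1}\der_i$ and $H_i$. This defines an endomorphism of $\mI_n\ot C$, and it preserves $\ga\ot C$.

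If $\tau$ is bijective then the pairs $(u,\id)$ and $(u^{-1},\id)$ are polynomial, and $\s_{u,\tau}=\s_{u,\id}\circ(1\ot\tau)$. The maps $\s_{u,\id}$ and $\s_{u^{-1},\id}$ fix all $u_i$ and $H_i$. On $C[H]$ they conjugate the value of a polynomial at $\alpha\in\Z^n$ by $u^{\alpha}$ and $u^{-\alpha}$ respectively. So they are mutually inverse. $\Box$

\begin{lemma}\label{idem}
Let $C$ be admissible, $X$ be an algebra and $\gt=\gt^2$ be an ideal of $X\ot C$. If $\gt\subseteq X\ot J$ for an ideal $J\neq C$, then $\gt=0$.
\end{lemma}

{\it Proof}. Let $J_0$ be the least ideal of $C$ such that $\gt\subseteq X\ot J_0$. Then $\gt=\gt^2\subseteq X\ot J_0^2$, so $J_0=J_0^2$. As $J_0\neq C$, we get $J_0=0$. $\Box$

\begin{lemma}\label{small}
Let $C$ be admissible and $I\neq\emptyset$. Every multiplicative map $\psi:\mI_n\ot C\ra F_I\ot\Lambda_I$ is zero.
\end{lemma}

{\it Proof}. Suppose that $\epsilon:=\psi(1)\neq0$. Since $\psi(r)=\epsilon\psi(r)\epsilon$, the image of $\psi$ lies in a matrix algebra $M_d(B_{I^c})\ot C$. Choose an ideal $J\neq C$ with $\GK(C/J)<\gk(C)+1$. The ideal generated by $\epsilon$ is idempotent, so $\epsilon$ is nonzero modulo $J$, by Lemma \ref{idem}. Hence the induced map $A_n\ot C\ra M_d(B_{I^c})\ot C/J$ has kernel $A_n\ot J'$ with $J'\neq C$. This gives the contradiction
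$$2n+\gk(C)\leq\GK(A_n\ot C/J')\leq 2(n-1)+\GK(C/J)<2n+\gk(C).\quad\Box$$

\section{Proof of Theorem \ref{mult}}\label{S3}

The maps listed in the theorem are clearly nonzero and multiplicative. Conversely, let $\s$ be a nonzero multiplicative map $R\ra R$. We regard it as a map $\mI_n\ot C\ra R$. By assumption, $\{j\}\in\Delta$ for all $j$.

\medskip
{\em Step 1. $\s$ induces an algebra endomorphism $\bs$ of $B_n\ot C$.}

\medskip
If $\s(1)\in\gm$ then, by (\ref{minI}), some $\rho_I\s$ with $I\neq\emptyset$ is a nonzero map into $F_I\ot\Lambda_I$. This contradicts Lemma \ref{small}. So $\overline{\s(1)}$ is a nonzero idempotent of the domain $B_n\ot C$, and it equals $1$. In a domain, one-sided inverses are two-sided. Hence $\overline{\s(e_{00}(i))}=0$ for all $i$, and $\bs$ is well defined.

\medskip
{\em Step 2. After composing $\s$ on the right with an element of $S_n$, we have $\bs(z_i)=u_iz_i$ and $\bs(H_i)=H_i-m_i$, where $u_i\in C^*$ and $m_i\in\Z$.}

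\medskip
Let $D$ be a division algebra over $K$. The algebra $\mI_1\ot D$ acts on the right $D$-space $M=\bigoplus_{t\in\N}x^{[t]}D$. The {\em index} $\dim\ker-\dim{\rm coker}$ of an operator does not change when an operator of finite rank is added. So an element whose image in $B_1\ot D$ is $uz^\nu$, where $u\in D^*$, has index $-\nu$.

\begin{lemma}\label{one}
Let $\psi:\mI_1\ra\mI_1\ot D$ be a multiplicative map whose reduction $\overline\psi:\mI_1\ra B_1\ot D$ satisfies $\overline\psi(1)=1$ and $\overline\psi(\int)=uz^\nu$, where $u\in D^*$ and $\nu\neq0$. Then $\nu=1$ and $\overline\psi(H)\in H+\Z$.
\end{lemma}

{\it Proof}. Put $V_k:=\psi(e_{kk})M$. These spaces have the same dimension, and $\psi(H)$ acts on $V_k$ as the scalar $k+1$. The kernel of $\psi(\int)$ is the finite dimensional space $(1-\psi(1))M$. Its image is $\psi(\int\der)M$, which has the complement $(1-\psi(1))M\oplus V_0$. Computing the index gives $\dim V_k=\nu$. In particular, $V_k\neq0$.

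The element $\overline\psi(H)$ is nonzero by (\ref{rel}). Write $\overline\psi(H)=\sum_{i=l}^dz^if_i(H)$, where $f_i\in D[H]$ and $f_l,f_d\neq0$. For large $t$ we have $f_d(t+1)\neq0$, and $\psi(H)$ sends a vector with leading term $x^{[t]}b$ to a vector with leading term $x^{[t+d]}f_d(t+1)b$. The sum of the $V_k$ is direct, so a finite dimensional subspace of $M$ meets only finitely many of them nontrivially. Hence, for large $k$, every nonzero vector of $V_k$ has large degree $t$. Comparing leading terms, we get
\begin{equation}\label{lead}
d=0\qquad\text{and}\qquad f_0(t+1)=k+1.
\end{equation}

The involution $*$ gives an anti-isomorphism $*:\mI_1\ot D\ra\mI_1\ot D^{op}$. The map $r\mapsto\psi(r^*)^*$ satisfies the hypotheses of the lemma with the same $\nu$, and for it the number $d$ is replaced by $-l$. Therefore $l=0$, that is, $\overline\psi(H)=f_0(H)$.

By (\ref{lead}), $f_0$ takes integer values at infinitely many integers, so $f_0\in\mathbb{Q}[H]$ by interpolation. The relation $[H,\int]=\int$ gives $f_0(H)-f_0(H-\nu)=1$, and so $f_0=H/\nu+\lambda$ with $\lambda\in\mathbb{Q}$. Now (\ref{lead}) shows that, for large $k$, all nonzero vectors of $V_k$ have the same degree. Thus $\nu=\dim V_k=1$, and then $\lambda\in\Z$ by (\ref{lead}). $\Box$

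\medskip
Write the unit $\bs(z_i)$ as $u_iz^{\alpha_i}$, where $u_i\in C^*$ and $\alpha_i\in\Z^n$. Suppose that the $j$'th coordinate of $\alpha_i$ is nonzero. Apply Lemma \ref{one} to the restriction of $\rho_{\{j\}}\s$ to the $i$'th copy of $\mI_1$, with $D=D_{\{j\}}$. It shows that this coordinate is $1$ and that $\bs(H_i)\in H_j+\Z$. For a given $i$, the last condition holds for at most one $j$. So each $\alpha_i$ is either $0$ or a basis vector of $\Z^n$.

Let us show that $\alpha_i\neq0$. For $b\in C^*$, the operator $\s(b)$ on $M_{\{j\}}$ has kernel $(1-\s(1))M_{\{j\}}$ and image $\s(1)M_{\{j\}}$, so its index is $0$. As this holds for all $j$, we get $\bs(b)\in C^*$. Hence $\bs(U)\subseteq U$, where $U$ is the subalgebra of $C$ generated by $C^*$. Suppose that $\alpha_i=0$. Then $\bs(U[z_i])\subseteq U$. Let $\mu$ be the infimum of $\GK(U/U\cap J)$ over all ideals $J\neq C$, and choose $J$ for which this dimension is less than $\mu+1$. The composition of $\bs$ with the projection onto $B_n\ot C/J$ has kernel $B_n\ot J'$, where $J'\neq C$. It embeds $(U/U\cap J')[z_i]$ in $U/U\cap J$. So $\GK(U/U\cap J)\geq\mu+1$, a contradiction.

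Thus $\alpha_i=e_{s(i)}$ and $\bs(H_i)\in H_{s(i)}+\Z$ for some map $s$. Since $\bs$ is injective on the simple algebra $B_n$, we have $\bs(H_i-H_k)\notin K$ for $i\neq k$. So $s\in S_n$. Replace $\s$ by $\s s^{-1}$.

\medskip
{\em Step 3. There is a polynomial pair $(u,\tau)$ such that $\bs(a)=a(H-m)$ for all $a\in C$, where $m=(m_1,\ldots,m_n)$.}

\medskip
The units $u_i$ commute because the elements $u_iz_i$ do. For $a\in C$, the element $\bs(a)$ commutes with all $H_i$, so it lies in $C[H]$. Define $a(H)$ by $\bs(a)=a(H-m)$. Since $\bs(a)$ commutes with $u_iz_i$, we have $a(H+e_i)=u_ia(H)u_i^{-1}$. So we may take $\tau(a):=a(0)$. Let $\s_0:\mI_n\ot C\ra R$ be given by (\ref{sut}).

\medskip
{\em Step 4. There are $v,w\in R$ such that $wv=1$, $\s(1)v=v$, $w\s(1)=w$, $w\s(H_i)=H_iw$, and $\s(r)v=v\s_0(r)$ for $r\in\{H_i,\int_i\}\cup C$.}

\medskip
We write $\gamma\gg0$ if all coordinates of $\gamma\in\N^n$ are sufficiently large. For such $\gamma$, put
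$$X_\gamma:=u^\gamma\tint^{\gamma+m},\qquad Y_\gamma:=u^{-\gamma}\der^{\gamma+m}.$$
Then $Y_\gamma X_\gamma=1$. By (\ref{est}), each $f\in\gm$ satisfies $fX_\gamma=Y_\gamma f=0$ for $\gamma\gg0$. So Steps 1--3 give, for $\gamma\gg0$,
\begin{equation}\label{XY}
\begin{aligned}
\s(1)X_\gamma&=X_\gamma, & \s(\tint_i)X_\gamma&=X_{\gamma+e_i}=X_\gamma\s_0(\tint_i),\\
\s(H_i)X_\gamma&=X_\gamma(H_i+\gamma_i),\qquad & Y_\gamma\s(H_i)&=(H_i+\gamma_i)Y_\gamma .
\end{aligned}
\end{equation}
Similarly, for each $a\in C$ and for $\gamma\gg0$ (depending on $a$),
\begin{equation}\label{Xa}
\s(a)X_\gamma=a(H-m)u^\gamma\tint^{\gamma+m}=\tint^{\gamma+m}a(H+\gamma)u^\gamma=X_\gamma\s_0(a).
\end{equation}
By (\ref{XY}), $\s(\der^{\gamma+e_i})X_{\gamma+e_i}=\s(\der^{\gamma+e_i}\int_i)X_\gamma=\s(\der^\gamma)X_\gamma$. Hence the element
$$v:=\s(\der^\gamma)X_\gamma$$
does not depend on $\gamma\gg0$. By (\ref{Xa}), $\s(a)v=v\s_0(a)$ for all $a\in C$.

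Now fix $\gamma\gg0$ and put $w:=Y_\gamma\s(\int^\gamma)$. Clearly, $\s(1)v=v$ and $w\s(1)=w$. The relations $H_i\der^\gamma=\der^\gamma(H_i-\gamma_i)$ and $\int^\gamma H_i=(H_i-\gamma_i)\int^\gamma$, together with (\ref{XY}), give $\s(H_i)v=vH_i$ and $w\s(H_i)=H_iw$.

Let $t<\gamma_i$. Applying $\s$ to $e_{tt}(i)H_i=(t+1)e_{tt}(i)$ and using (\ref{XY}), we get
$$\s(e_{tt}(i))X_\gamma\,(H_i+\gamma_i-t-1)=0.$$
By Lemma \ref{basic}, $\s(e_{tt}(i))X_\gamma=0$. The last formula in (\ref{est}) now yields
$$\s(\tint^\gamma)v=\s(\tint^\gamma\der^\gamma)X_\gamma=X_\gamma .$$
Therefore $wv=Y_\gamma X_\gamma=1$. Finally,
$$\s(\tint_i)v=\s(\der^\gamma)\s(\tint_i)\s(\tint^\gamma)v=\s(\der^\gamma)X_\gamma\s_0(\tint_i)=v\s_0(\tint_i).$$

\medskip
{\em Step 5. $vw=\s(1)$.}

\medskip
The element $\epsilon:=\s(1)-vw$ is an idempotent with $\epsilon v=0$ and $\epsilon\s(1)=\epsilon$. It lies in $\gm$, since $\overline w\,\overline v=1$ in a domain. Put
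$$y_i:=\s(\der_i)v-v\s_0(\der_i),\qquad y_{ik}:=\s(\der_i^k)y_i\quad(k\in\N),$$
so that $y_{i0}=y_i$. We claim that
\begin{equation}\label{yik}
\s(H_i)y_{ik}=-ky_{ik},\qquad \s(\tint_i)y_{i,k+1}=y_{ik},\qquad \epsilon y_{ik}=y_{ik}.
\end{equation}
By Step 4, $y_i\s_0(\int_i)=0$, so $y_i=y_ie_{00}(i)$. Also $\s(H_i)y_i=y_i(H_i-1)$, which is zero because $e_{00}(H-1)=0$. The first equality follows. Since $e_{00}H=e_{00}$, it implies that $(k+1)\s(e_{00}(i))y_{ik}=0$, and this gives the second equality. It also implies that $(H_i+k)wy_{ik}=0$. So $wy_{ik}=0$ by Lemma \ref{basic}, and this gives the third.

Suppose that $\epsilon\neq0$. By (\ref{minI}), there is $I\neq\emptyset$ with $0\neq\rho_I(\epsilon)\in F_I\ot\Lambda_I$. If $\rho_I(y_i)\neq0$ then, by (\ref{yik}), the spaces $y_{ik}M_I$, $k\in\N$, are nonzero subspaces of the finite dimensional space $\epsilon M_I$ on which $\s(H_i)$ acts by distinct scalars. This is impossible, so $\rho_I(y_i)=0$ for all $i$.

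Hence $\rho_I(\s(r)v)=\rho_I(v\s_0(r))$ for a set of generators $r$ of $\mI_n\ot C$, and so for all $r$. As $\epsilon v=0$, it follows that $\rho_I(\epsilon\s(r))=\rho_I(\epsilon\s(r)\epsilon)$. Therefore $r\mapsto\rho_I(\epsilon\s(r))$ is a nonzero multiplicative map into $F_I\ot\Lambda_I$. This contradicts Lemma \ref{small}.

\medskip
{\em Step 6. $\s(r)=v\s_0(r)w$ for all $r$.}

\medskip
By Step 5 and (\ref{yik}), all $y_i$ vanish. So $\s(r)v=v\s_0(r)$ for all $r$, and $\s(r)=\s(r)vw=v\s_0(r)w$.

Thus the original map is $r\mapsto v\s_0(s(r))w$. It vanishes on $\ga$, and $wv=1$, so $\s_0(s(\ga))=0$. The ideal $s(\ga)$ is generated by products of the elements $e_{00}(i)$, and these are fixed by (\ref{sut}). Hence $s(\ga)\subseteq\ga$. Equality holds because $s$ has finite order. $\Box$

\section{Proof of Theorem \ref{gap}}\label{S4}

In this section, $R$ is as in Theorem \ref{gap} and $\vf:R\ra S$ is a Lie homomorphism. Put
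$$p:=\der_1,\quad q:=x_1,\quad c:=\vf(1),\quad \theta:=c\,\vf(p^2)-\vf(p)^2 .$$
Then $[p,q]=1$, $[p,R]=R$, and $c$ commutes with $\vf(R)$. If $\vf$ is standard then $\theta=0$, by direct computation.

\medskip
{\em Step 7. For an arbitrary algebra $S$, if $\theta$ is nilpotent then $\vf$ is standard, and so $\theta=0$.}

\medskip
Let $\theta^N=0$, and let $T$ be the subalgebra generated by $1$ and $\vf(R)$.

\smallskip
(a) {\em We may assume that $c$ is a unit.} We have $\vf(p)^{2N}\in cT$, so
$$\vf(R)=\vf(\ad(p)^{4N}R)\subseteq\ad(\vf(p))^{4N}T\subseteq cT.$$
In particular, $c=[\vf(p),\vf(q)]=c^2t_0$ for some $t_0\in T$. Then $cT$ is an algebra with identity $ct_0$, and $c$ is a central unit in it. Replace $T$ by $cT$ and put $\kappa:=c^{-1}$.

\smallskip
(b) {\em A generating function.} Let $s,t$ be central variables and $\xi:=sp+tq$. Extend $\vf$ to power series coefficientwise, and define
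$$g(s,t)=\sum_{i,j\geq 0}g_{ij}s^it^j:=\vf(e^\xi)\,e^{-\kappa\vf(\xi)}\in T[[s,t]].$$
Expanding, we find that $g_{00}=c$, $g_{10}=g_{01}=0$ and $2g_{20}=\kappa\theta$. Since $[p,\xi]=t=[\vf(p),\kappa\vf(\xi)]$ and $[q,\xi]=-s=[\vf(q),\kappa\vf(\xi)]$, the series $g$ commutes with $\vf(p)$ and $\vf(q)$.

The derivations $\ad(p^2)$ and $2t\frac{\der}{\der s}$ agree on $\xi$, and so on $e^\xi$. Likewise, $\ad(\vf(p^2))$ and $2t\frac{\der}{\der s}$ agree on $\kappa\vf(\xi)$. The same argument applies to $q^2$. Hence
\begin{equation}\label{sl2}
[\kappa\theta,g]=[\vf(p^2),g]=2t\frac{\der g}{\der s},\qquad [\vf(q^2),g]=-2s\frac{\der g}{\der t}.
\end{equation}
As $\ad(\kappa\theta)^{2N}=0$, the first formula gives $g_{ij}=0$ for $i\geq2N$. The second says that $[\vf(q^2),g_{ij}]=-2(j+1)g_{i-1,j+1}$ for $i\geq 1$. So $g_{ij}=0$ whenever $i+j\geq2N$.

\smallskip
(c) {\em The element $\kappa^2-1$ is nilpotent.} Put $y:=st/2$. Apply $\vf$ to the identity $[e^{sp},e^{tq}]=(e^y-e^{-y})e^\xi$. Using $[\kappa\vf(p),\kappa\vf(q)]=\kappa$ and cancelling $e^{\kappa\vf(\xi)}$, we obtain
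$$g(s,0)g(0,t)e^{\kappa y}-g(0,t)g(s,0)e^{-\kappa y}=(e^y-e^{-y})g(s,t).$$
Keeping only the monomials $s^it^i$ gives
\begin{equation}\label{PQG}
Pe^{\kappa y}-Qe^{-\kappa y}=G\,(e^y-e^{-y}),
\end{equation}
where $P=\sum g_{i0}g_{0i}(2y)^i$, $Q=\sum g_{0i}g_{i0}(2y)^i$ and $G=\sum g_{ii}(2y)^i$ are polynomials in $y$ of degree less than $l:=2N$.

Let $\delta:=d/dy$. The operator $(\delta+\kappa)^l(\delta^2-1)^l$ kills $Qe^{-\kappa y}$ and the right-hand side of (\ref{PQG}). Hence
$$(\delta+2\kappa)^l\big((\delta+\kappa)^2-1\big)^lP=0.$$
On polynomials of degree less than $l$ we have $\delta^l=0$, so $\delta+2\kappa$ is invertible there. Thus $((\delta+\kappa)^2-1)^lP=0$. Since $\kappa^2-1=((\delta+\kappa)^2-1)-\delta(\delta+2\kappa)$, it follows that $(\kappa^2-1)^{2l}P=0$. The constant term $c^2$ of $P$ is a unit, so $(\kappa^2-1)^{2l}=0$.

Therefore $T=T_+\times T_-$, where $\kappa\mp1$ is nilpotent in $T_\pm$. If $\vf'$ is the component of $\vf$ in $T_-$, then $-\vf':R\ra T_-^{op}$ is a Lie homomorphism with the same $\theta$ and with $\kappa$ replaced by $-\kappa$. So it remains to prove that $\vf$ is multiplicative when $\kappa-1$ is nilpotent. Assume this from now on.

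\smallskip
(d) {\em $\vf(p^2)=\vf(p)^2$.} Now $e^{\pm(\kappa-1)y}$ are polynomials. The series $e^y$ and $e^{-y}$ are linearly independent over $T[y]$, so (\ref{PQG}) gives $Pe^{(\kappa-1)y}=G$. The constant terms give $c^2=c$, that is, $c=1$. Then $P=G$, and so $g_{11}=g_{10}g_{01}=0$. By (\ref{sl2}), $2\theta=4g_{20}=[\vf(p^2),g_{11}]=0$.

\smallskip
(e) {\em $\vf$ is multiplicative.} Let $E:=\{a\in R\,|\,\vf(ar)=\vf(a)\vf(r)\text{ for all }r\in R\}$. The identity $[b,a]r=[b,ar]-a[b,r]$ shows that $E$ is a Lie ideal of $R$. Every $r\in R$ has the form $[p,r']$, and then $2pr=[p^2,r']+[p,r]$. By (d),
$$2\vf(pr)=[\vf(p)^2,\vf(r')]+[\vf(p),\vf(r)]=2\vf(p)\vf(r).$$
So $p\in E$, and $E\supseteq[p,R]=R$. This completes Step 7.

\medskip
{\em Step 8. If $\theta$ is not nilpotent then $\GK(S)\geq4n$ and $\GK(S)\geq3n+\gk(C)$.}

\medskip
Let now $T$ be the subalgebra generated by $1$ and $\vf(A_n\ot C)$. For $1\leq i\leq n$, put
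$$\zeta_i:=\vf(\der_i),\quad \zeta_{n+i}:=\vf(\der_1\der_i),\quad \eta_i:=\vf(x_i),\quad \eta_{n+i}:=\vf(x_i\der_1).$$
The elements $c,\zeta_1,\ldots,\zeta_{2n}$ generate a commutative algebra $Z$, and $[Z,\eta_i]\subseteq Z$ for all $i$. The matrix with the entries $\CM_{ji}:=[\zeta_j,\eta_i]$ is
$$\CM=\begin{pmatrix}cI_n&\zeta_1I_n\\ \zeta_1I_n+E'&\zeta_{n+1}I_n+E''\end{pmatrix},$$
where $E'$ and $E''$ have the first columns $(\zeta_1,\ldots,\zeta_n)^T$ and $(\zeta_{n+1},\ldots,\zeta_{2n})^T$, and zeros elsewhere. Hence
$$\det\CM=\det(\theta I_n+cE''-\zeta_1E')=2\theta^n.$$
Let $Z'$ be the centralizer of $Z$ in $T$, and let $\eta^\beta:=\eta_1^{\beta_1}\cdots\eta_{2n}^{\beta_{2n}}$.

\begin{lemma}\label{symbol}
If $\sum_{|\beta|\leq k}f_\beta\eta^\beta=0$ with $f_\beta\in Z'$, then $\theta^{nk}f_\beta=0$ whenever $|\beta|=k$.
\end{lemma}

{\it Proof}. Put $T_j:=\sum_{|\beta|\leq j}Z'\eta^\beta$, with $T_j=0$ for $j<0$. For $f\in Z'$,
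$$[\zeta_j,f\eta^\beta]\equiv\sum_i\beta_i\CM_{ji}f\eta^{\beta-e_i}\pmod{T_{|\beta|-2}}.$$
Let $\CM'$ be the adjugate of $\CM$ and $\delta_i:=\sum_j\CM'_{ij}\ad(\zeta_j)$. Then $\delta_i(T_j)\subseteq T_{j-1}$, and $\delta_i(f\eta^\beta)\equiv2\theta^n\beta_if\eta^{\beta-e_i}$ modulo $T_{|\beta|-2}$. For $|\beta|=k$, applying $\delta_1^{\beta_1}\cdots\delta_{2n}^{\beta_{2n}}$ to the given relation yields $\beta!\,(2\theta^n)^kf_\beta=0$. $\Box$

\medskip
{\em The first bound}. The algebra $Z[\theta^{-1}]$ is nonzero, and $\CM$ is invertible over it. Suitable combinations of the derivations $\ad(\eta_i)$ therefore act on the $\zeta_j$ as the partial derivatives. So $\zeta_1,\ldots,\zeta_{2n}$ are algebraically independent in $Z[\theta^{-1}]$. By Lemma \ref{symbol}, the monomials $\zeta^\alpha\eta^\beta$ are linearly independent in $T$. Hence $\GK(T)\geq4n$.

\medskip
{\em The second bound}. The derivations $\ad(\vf(p))$ and $\ad(\vf(p^2))$ are locally nilpotent on $T$. The operator $\ad(\theta)$ is a combination of them, with left and right multiplications by $c$ and $\vf(p)$ as coefficients, and all these operators commute. So $\ad(\theta)$ is locally nilpotent too. It follows that
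$$\gn:=\{t\in T\,|\,\theta^kt=0\text{ for some }k\}$$
is a two-sided ideal of $T$. Then $\mathcal{L}:=\{r\in A_n\ot C\,|\,\vf(r)\in\gn\}$ is a Lie ideal of $A_n\ot C$. It does not contain $p$: otherwise it contains $[p,A_n]=A_n$, so $\theta\in\gn$ and $\theta$ is nilpotent.

Put $h:=qp$. Using $ph=(h+1)p$, one checks that, for $a,b\in C$ and $\alpha\in\N^n$,
\begin{equation}\label{words}
p\,ba=-[ha,pb]-\tfrac12[h^2,[a,pb]]-\tfrac12[a,pb],\qquad [\der_ih,\,p\der^\alpha a]=-(1+\alpha_1)\,p\der^{\alpha+e_i}a .
\end{equation}
The first identity and $[a,pb]=p[a,b]$ show that $J:=\{a\in C\,|\,pa\in\mathcal{L}\}$ is an ideal of $C$, and $J\neq C$. Moreover,
\begin{equation}\label{coeff}
\text{if }\ \sum_\alpha p\der^\alpha a_\alpha\in\mathcal{L}\ \text{ with }a_\alpha\in C,\ \text{ then all }a_\alpha\in J.
\end{equation}
Indeed, the operators $\ad(x_i\der_i)$ separate the terms, and the operators $\ad(x_i)$ reduce $p\der^\alpha a_\alpha$ to a nonzero multiple of $pa_\alpha$.

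Let $W$ be a finite dimensional subspace of $C$ containing $1$. Let $V\subseteq T$ be spanned by $1$, the $\eta_i$, and the images under $\vf$ of $p$, $h^2$, $W$, $hW$ and the $\der_ih$. By (\ref{words}) and induction, $\vf(p\der^\alpha W^k)\subseteq V^{2k+1+|\alpha|}$. Choose $b_1,\ldots,b_d\in W^k$ that form a basis of $(W^k+J)/J$. The elements $\vf(p\der^\alpha b_j)$ lie in $Z'$. By Lemma \ref{symbol} and (\ref{coeff}), the products $\vf(p\der^\alpha b_j)\eta^\beta$ are linearly independent. Taking $|\alpha|,|\beta|\leq k$, we get
$$\dim V^{4k+1}\geq\binom{k+n}{n}\binom{k+2n}{2n}\dim\,(W^k+J)/J.$$
Therefore $\GK(T)\geq3n+\GK(C/J)\geq3n+\gk(C)$. This completes Step 8.

\medskip
Theorem \ref{gap} follows from Steps 7 and 8. $\Box$

\section{Proofs of Theorems \ref{main} and \ref{allLie}}\label{S5}

Let $R=(\mI_n/\ga)\ot C$, where $\ga\neq\mI_n$ and $C$ is admissible. By Lemma \ref{basic}, Section \ref{S4} applies to $R$.

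\medskip
{\em Step 9. Every Lie endomorphism $\vf$ of $R$ is standard.}

\medskip
Let $\gt:=R\theta R$. The image of $\theta$ in $R/\gt^2$ is nilpotent. By Step 7, applied to the composition of $\vf$ with $R\ra R/\gt^2$, this image is zero. So $\gt=\gt^2$.

Choose an ideal $J\neq C$ with $\GK(C/J)<\gk(C)+1$, and put $S:=(\mI_n/\ga)\ot C/J$. Then $\GK(S)<2n+\gk(C)+1\leq3n+\gk(C)$. By Theorem \ref{gap}, the composition of $\vf$ with $R\ra S$ is standard. So $\gt\subseteq(\mI_n/\ga)\ot J$. By Lemma \ref{idem}, $\theta=0$, and $\vf$ is standard by Step 7.

\medskip
{\it Proof of Theorem \ref{main}}. $(1\Rightarrow2)$ An algebra endomorphism is a Lie endomorphism that fixes $1$.

$(2\Rightarrow1)$ By Step 9, $\vf=\vf_+-\vf_-$ is standard. Multiplying the equality $1=\vf_+(1)-\vf_-(1)$ by $\vf_-(1)$ gives $\vf_-(1)=0$. So $\vf=\vf_+$ is an algebra endomorphism, and hence an automorphism.

$(2\Rightarrow3)$ If $\tau$ is a non-bijective endomorphism of $C$, then $1\ot\tau$ is a non-bijective endomorphism of $R$. If $\gp_i\subseteq\ga$, then $R\simeq B_1\ot R'$ for a nonzero algebra $R'$, because $B_1$ is central simple. The endomorphism $z\mapsto z^2$, $H\mapsto H/2$ of $B_1$ from \cite{Bav-Dix} then gives an endomorphism of $R$ which is not onto.

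$(3\Rightarrow2)$ Write an algebra endomorphism $\s$ of $R$ as in Theorem \ref{mult}. Then $vw=\s(1)=1$, so $v$ is a unit. The map $\tau$ is bijective by assumption, so $\s_{u,\tau}$ is bijective by Lemma \ref{model}. Hence $\s$ is an automorphism. $\Box$

\medskip
{\it Proof of Theorem \ref{allLie}}. The listed maps are Lie endomorphisms. Conversely, by Step 9 a Lie endomorphism has the form $\vf_+-\vf_-$, where the maps $\vf_+$ and $r\mapsto\vf_-(r^*)$ are multiplicative. They cannot both be nonzero: by Step 1, the orthogonal idempotents $\vf_\pm(1)$ would both be congruent to $1$ modulo $\gm$. Now apply Theorem \ref{mult} with $C=K$; in this case $\s_{u,\tau}\in\mT^n$.

The maps are injective since $wv=1$. The image is $vwRvw$, and it equals $R$ iff the idempotent $vw=\pm\vf(1)$ equals $1$. $\Box$

\section{Proof of Theorem \ref{example}}\label{S6}

The example is an idealizer in the sense of Robson \cite{Rob}. Let
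$$\CO:=K[t_i^{\pm1},(1-t_i)^{-1}\,|\,i=1,2],\qquad \CD:=\CO\langle d_1,d_2\rangle,\qquad d_i:=\der/\der t_i.$$
The ring of differential operators $\CD$ is a simple domain with $\GK(\CD)=4$. Its units lie in $\CO$, and the centralizer of $\{t_1,t_2\}$ is $\CO$. Let $\gb:=((t_1-2)^2,\,t_2-2)\subset\CO$, and put
$$J:=\gb\CD=\{d\in\CD\,|\,d(\CO)\subseteq\gb\},\qquad C:=\{d\in\CD\,|\,dJ\subseteq J\}=\{d\in\CD\,|\,d(\gb)\subseteq\gb\}.$$
Then $C$ is a domain containing $\CO$, and $J$ is the kernel of its action on the two-dimensional space $\CO/\gb$. The elements $t_1-2$ and $d_1-(t_1-2)d_1^2$ of $C$ act there as the two off-diagonal matrix units. So $C/J\simeq M_2(K)$. A nonzero ideal $J'$ of $C$ contains $JJ'J=J(\CD J'J\CD)=J\CD=J$. Hence the ideals of $C$ are $0$, $J$ and $C$, and $J^2=J$.

\medskip\noindent
{\bf The algebra $C$ is Dixmier}. Let $\tau$ be an endomorphism of $C$. It is injective, since $M_2(K)$ is not a domain. It maps $\CO$ into $\CO$, since $\CO$ is generated by $C^*=\CO^*$.

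The element $f:=\tau(t_i)$ is not constant, and both $f$ and $1-f$ are units of $\CO$. Regard $f$ as a function of a variable $t_j$ on which it depends, over the algebraic closure of the field of rational functions in the other variable. It is a self-map of the projective line, of degree $e\geq1$, such that $f^{-1}\{0,1,\infty\}\subseteq\{0,1,\infty\}$. By the Riemann--Hurwitz formula, this preimage has at least $e+2$ points. So $e=1$, and $f$ is one of the six fractional linear functions of $t_j$ that permute $0,1,\infty$. Thus $\tau|_\CO$ has finite order. Replacing $\tau$ by a power, we may assume that $\tau|_\CO=\id$.

For $b\in\gb$, the element $\tau(bd_i)-bd_i$ commutes with $t_1$ and $t_2$, so it lies in $\CO$. It depends $\CO$-linearly on $b$. The ideal $\gb$ is generated by two coprime elements of the factorial ring $\CO$, so every $\CO$-linear map $\gb\ra\CO$ is multiplication by an element of $\CO$. Hence $\tau(bd_i)=b(d_i+f_i)$ for some $f_i\in\CO$.

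Extend $\tau$ to the quotient division ring of $C$, which contains $\CD$. Then $\tau(d_i)=d_i+f_i$, so $\tau$ restricts to an automorphism of $\CD$. It maps $J=\gb\CD$ onto itself, and therefore maps the idealizer $C$ onto itself.

\medskip\noindent
{\bf The algebra $R:=\mI_n\ot C$ is not Dixmier for $n\geq2$}. It suffices to treat $n=2$. Since $\CD J=\CD$, we can write $1=\sum_{k=1}^la_kb_k$ with $a_k\in\CD$ and $b_k\in J$. Then $d\mapsto(b_jda_k)_{j,k}$ is a nonzero multiplicative map $\CD\ra M_l(C)$. The rule $z_i\mapsto t_i$, $H_i\mapsto t_id_i$ embeds $B_2$ in $\CD$. So there is a nonzero multiplicative map
$$\psi:\ R\ra B_2\ot C/J\ra M_2(\CD)\ra M_{2l}(C)\subseteq 1\ot F\ot C\subseteq R.$$
Its image commutes with the first copy of $\mI_1$. Put
$$\epsilon:=\psi(1),\qquad v:=1-\epsilon+\epsilon\tint_1,\qquad w:=1-\epsilon+\epsilon\der_1,\qquad \epsilon':=e_{00}(1)\epsilon.$$
Then $wv=1$ and $vw=1-\epsilon'$. Therefore
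$$\s(r):=vrw+e_{00}(1)\psi(r)$$
is an algebra endomorphism of $R$, and its image commutes with $\epsilon'$. But $\epsilon'\int_1=0\neq\int_1\epsilon'$, so $\s$ is not onto. $\Box$

\end{document}
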